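# Heavy quarkonium decay $V\to ggg$ to all orders in the quark velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relativistic expansion of the color-singlet width $\Gamma(V\to ggg)$, $V=J/\psi,\Upsilon$, has been known through relative order $v^4$ since 2002. We obtain this width to all orders in $v$, at order $\alpha_s^3$, as a double integral of elementary functions. In suitable angular variables every Taylor coefficient becomes a finite sum of the form $a+b\pi^2+cL$, where $a,b,c$ are rational and $L$ is the soft-gluon logarithm. We reproduce the known $v^2$ and $v^4$ terms and give the $v^6$ and $v^8$ terms in closed form. The series in $\beta^2=\mathbf q^2/E^2$ is shown to converge at every physical velocity. Apart from a factor $m^2/E^2$, it reads $1-4.321\beta^2+(0.547+1.789L)\beta^4+(0.178+0.460L)\beta^6+(0.111+0.199L)\beta^8+\cdots$. We also find that the polarized widths which vanish through order $v^2$ are nonzero at order $v^4$.

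## 1 INTRODUCTION

Annihilation into three gluons dominates the widths of the $J/\psi$ and the $\Upsilon(1S)$. At lowest order the rate is that of orthopositronium [1] times a color factor. Its radiative corrections are known at order $\alpha_s$ [2] and, for the $\Upsilon$, at order $\alpha_s^2$ [3].

The relativistic corrections are unusually large. Keung and Muzinich [4] found a first-order term which, in nonrelativistic QCD (NRQCD) [5], equals $-5.32\,v^2$ and exceeds the leading term for charmonium. The $\alpha_sv^2$ correction does not restore a positive width [6]. Bodwin and Petrelli [7] computed the $v^4$ term. It contains an infrared logarithm that is absorbed by $P$-wave color-octet matrix elements. To our knowledge no higher term has been published.

Bound-state methods have also been applied. Jiang, Fan, He and Kong [8] derived polarized and unpolarized widths to order $\mathbf q^2$ in the Bethe-Salpeter formalism. For the $\psi(2S)$ such a truncation gives a negative width, and Fan and He [9] model the higher orders by a rational ansatz, following Ref. [10]. Sums over all orders in $v$ exist for two-body processes [7, 11]. For $V\to ggg$ the difficulty is that the $S$-wave projection must be followed by an integration over the Dalitz plot.

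In this paper we carry out both steps for arbitrary $v$. We use the two-component second-order form of the Dirac equation [12]. Helicity amplitudes for a free massive pair are known in other forms [13], and we derive the form that we need. The new results concern the projected and integrated width: the exact formula (2.17), its reduction to finite sums, the convergence statement, and the $v^6$ and $v^8$ terms of Eq. (3.3).

Section 2 contains the derivation. Section 3 gives the polarized and unpolarized widths and compares them with earlier work. Section 4 is a summary, and the Appendix lists the intermediate expressions.

## 2 THEORETICAL FRAMEWORK

### 2.1 Definition of the width

As in Refs. [6, 7], the singlet short-distance coefficients are fixed by the annihilation rate of an on-shell ${}^3S_1$ pair with momenta $(E,\pm\mathbf q)$, where $E^2=m^2+\mathbf q^2$. We write

$$\Gamma=\Gamma_0\frac{m^2}{E^2}F,\qquad \Gamma_0=\frac{40(\pi^2-9)\alpha_s^3|\psi(0)|^2}{81m^2},\qquad v=\frac{|\mathbf q|}{m},\qquad \beta=\frac{|\mathbf q|}{E},\tag{2.1}$$

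with $F=1$ at $v=0$. The factor $m^2/E^2$ follows from dimensional analysis for nonrelativistically normalized quarks. The coefficient of $v^{2n}$ in $\Gamma$ gives the sum of the coefficients of the ${}^3S_1$ operators with $2n$ derivatives. On-shell matching determines only this sum [7].

The pair is odd under charge conjugation, so only the color structure $d^{abc}$ survives, and its coefficient is the Abelian amplitude. The same $F$ therefore describes $V\to\gamma gg$ and $V\to\gamma\gamma\gamma$.

From now on $E=1$ and $\eta=1/m=\sqrt{1+v^2}$. The gluon momenta are $x_j(1,\mathbf n_j)$, with $\sum x_j=2$. We set $w_j=1-x_j$ and $X=x_1x_2x_3$. Soft gluons are separated by the cut $x_j>\delta$. We define $L=\ln(1/\delta)$ and drop terms that vanish as $\delta\to0$.

### 2.2 The decay $V\to ggg$ in perturbative QCD

Let the gluons be ordered counterclockwise about the normal $\boldsymbol\nu$ to the decay plane. Define

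$$\mathbf l_j=\boldsymbol\nu\times\mathbf n_j,\quad \mathbf e_j=\mathbf l_j+ih_j\boldsymbol\nu,\quad \xi_j=\mathbf q\cdot\mathbf n_j,\quad U_j=\mathbf q\cdot\mathbf e_j,\quad \zeta=\mathbf q\cdot\boldsymbol\nu .$$

Here $\mathbf e_j/\sqrt2$ is the outgoing polarization vector for helicity $h_j$. By parity and Bose symmetry we may take $h_1=h_2=+$.

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\theta_j$ is the angle between gluons $i$ and $k$. We use

$$c_j=\cos\tfrac{\theta_j}2,\quad s_j=\sin\tfrac{\theta_j}2,\quad \kappa_j=\frac{c_j}{s_j},\quad t_j=c_j^2=\frac{w_iw_k}{x_ix_k},\quad G_j=\frac1{(1-\xi_i)(1+\xi_k)} .$$

The quantity $D=x_ix_k\sin\theta_j=2w_j\kappa_j$ is independent of $j$.

The left-handed field obeys $(p_0-\boldsymbol\sigma\cdot\boldsymbol\Pi)(p_0+\boldsymbol\sigma\cdot\boldsymbol\Pi)\psi_L=m^2\psi_L$, with $\boldsymbol\Pi=\mathbf p-\mathbf A$. This gives scalar propagators, a seagull vertex $2\,\mathbf e_i\cdot\mathbf e_k$, and a one-gluon vertex

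$$-2\,\mathbf p\cdot\mathbf e_j+x_j(h_j-1)\,\boldsymbol\sigma\cdot\mathbf e_j .$$

Positive-helicity gluons do not couple to the spin. The sum of diagrams is thus $A+B\,\boldsymbol\sigma\cdot\mathbf e_3$, with $B=0$ for $h_3=+$.

Each external spinor supplies a factor $\Lambda=(1+m-\boldsymbol\sigma\cdot\mathbf q)/\sqrt{2(1+m)}$, and there is an overall $1/m$. We have

$$\Lambda^2=1-\boldsymbol\sigma\cdot\mathbf q,\qquad \Lambda\,\boldsymbol\sigma\cdot\mathbf e_3\,\Lambda=m\,\boldsymbol\sigma\cdot\mathbf e_3+\frac{U_3\,\boldsymbol\sigma\cdot\mathbf q}{1+m}-U_3 .$$

The triplet amplitude is therefore the quarkonium polarization vector contracted with

$$\mathbf V=B\,\mathbf e_3+\frac{\mathbf q}{m}\Big(\frac{BU_3}{1+m}-A\Big).\tag{2.2}$$

Reversing the order of the gluons along the quark line is equivalent to $\mathbf q\to-\mathbf q$. Hence $A=-4\mathcal A/X$ and, for $h_3=-$, $B=-4x_3\mathcal B/X$, where

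$$\mathcal A\simeq\sum_j\Big[U_iU_k(x_jU_j+D)G_j-\frac{x_ix_k(\mathbf e_i\cdot\mathbf e_k)U_j}{1-\xi_j}\Big],\tag{2.3}$$

$$\mathcal B\simeq\frac{2w_3}{1-\xi_3}+U_2(x_1U_1+D)G_1+U_1(x_2U_2+D)G_2+x_3U_1U_2G_3 .\tag{2.4}$$

The sign $\simeq$ means that one takes the part odd in $\mathbf q$ for $\mathcal A$ and the part even in $\mathbf q$ for $\mathcal B$.

**Reduction of $\mathcal B$.** For the pair $(i,k)$, let $q_1$ be the component of $\mathbf q$ along the bisector. Let $q_2$ be the component along $\boldsymbol\omega_j=(\mathbf n_i-\mathbf n_k)/2s_j$. For $j=3$ put

$$Y=\frac{q_2}{s_3}-1+i\kappa_3\zeta=\kappa_3U_2-(1-\xi_2)=\kappa_3U_1-(1+\xi_1).$$

Using $\mathbf q^2=1-m^2$, one finds

$$U_1U_2G_3=(m^2+2s_3q_2Y)G_3-1=(m^2+2Y)G_3+1-\kappa_3\Big(\frac{U_2}{1-\xi_2}+\frac{U_1}{1+\xi_1}\Big).\tag{2.5}$$

Momentum conservation gives $x_1(\mathbf l_1+\mathbf l_2)=\kappa_3[x_3\mathbf n_3+(1+w_3)\mathbf n_2]$, and a mirror relation for $x_2(\mathbf l_1+\mathbf l_2)$. Together with $|U_j|^2=1-m^2-\xi_j^2$, these imply

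$$\begin{aligned}
U_2(x_1U_1+D)G_1&=m^2x_1G_1-\frac{x_3\kappa_3U_2}{1+\xi_2}-\frac{x_1(1-\xi_2)-(1+w_3)\kappa_3U_2}{1-\xi_3},\\
U_1(x_2U_2+D)G_2&=m^2x_2G_2-\frac{x_3\kappa_3U_1}{1-\xi_1}-\frac{x_2(1+\xi_1)-(1+w_3)\kappa_3U_1}{1+\xi_3}.
\end{aligned}\tag{2.6}$$

Insert these in Eq. (2.4) and reflect $\mathbf q$ in the last fraction. The numerators over $1-\xi_3$ then add up to $-x_3(1-\xi_3)$, which cancels the constant from Eq. (2.5). The terms $U_j/(1-\xi_j)+U_j/(1+\xi_j)$ are odd and drop out. Thus

$$\mathcal B\simeq m^2\sum_jx_jG_j+2x_3YG_3 .\tag{2.7}$$

**Reduction of $\mathcal A$.** For $h_3=-$, comparison of Eqs. (2.3) and (2.4) gives

$$\mathcal A\simeq U_3\mathcal B+\mathcal C,\qquad \mathcal C=DU_1U_2G_3-2w_3\Big(\frac{w_2U_1}{1-\xi_1}+\frac{w_1U_2}{1-\xi_2}\Big).\tag{2.8}$$

For $h_3=+$ we have

$$\mathcal A\simeq m^2\sum_jx_j(\kappa_j+i\zeta)G_j .\tag{2.9}$$

To prove this, regard both sides as rational functions of $\mathbf q$, with $m^2=1-\mathbf q^2$. By Eqs. (2.3), (2.4) and (2.7), the coefficient of $1/(1-\xi_3)$ in $2\mathcal A$ at $\xi_3=1$ is

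$$m^2U_3\Big[\frac{x_1}{1+\xi_2}+\frac{x_2}{1+\xi_1}\Big].$$

On that plane

$$U_3=\kappa_1+i\zeta-\frac{1+\xi_2}{\sin\theta_1}=-\kappa_2+i\zeta+\frac{1+\xi_1}{\sin\theta_2}.$$

Since $x_1/\sin\theta_1=x_2/\sin\theta_2$, the two sides of Eq. (2.9) have the same residue. Cyclic symmetry and oddness cover the other five poles. The difference is then an odd polynomial of degree at most one. It vanishes because both sides equal $2\sum w_jU_j$ at first order in $\mathbf q$.

### 2.3 Projection on the $S$ wave

Let $\langle\cdots\rangle$ denote the average over the direction of $\mathbf q$. We omit the pair index where no confusion arises. One Feynman parameter gives $\langle G\rangle=\int_0^1d\tau\,[1-\beta^2(s^2+c^2\tau^2)]^{-1}=\eta^2f(t)$, where

$$f(t)=\frac{\operatorname{arsinh}(v\sqrt t)}{v\sqrt{t(1+v^2t)}}=\sum_{n\ge0}\frac{(2n)!!}{(2n+1)!!}(-v^2t)^n .\tag{2.10}$$

Define

$$\rho=\frac{1-f(1)}2,\quad K=\frac{f(t)-f(1)}{1-t},\quad Z=v^2f-\eta^2K,\quad N=\frac{Z-\rho}{1-t},\quad \Xi=2\rho-K-2N .\tag{2.11}$$

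Since $Z(1)=\rho$, the Taylor coefficients of all these functions in $v^2$ are polynomials in $t$.

With $\lambda=\eta^2f(1)-1$, the averages with one denominator are

$$\Big\langle\frac1{1-\xi}\Big\rangle=1+\lambda,\qquad \Big\langle\frac{\mathbf q}{1-\xi}\Big\rangle=\lambda\mathbf n,\qquad \Big\langle\frac{q^aq^b}{1-\xi}\Big\rangle=\rho\,\delta^{ab}+(\lambda-\rho)n^an^b .$$

The products $2(1-sq_2)G$ and $2cq_1G$ are the sum and the difference of $1/(1-\xi_i)$ and $1/(1+\xi_k)$. Together with $\mathbf q^2=\beta^2$, this yields

$$\begin{gathered}
\langle q_2G\rangle=\eta^2sK,\quad \langle q_1^2G\rangle=\lambda,\quad \langle q_2^2G\rangle=\eta^2K-\lambda,\quad \langle\zeta^2G\rangle=Z,\\
\langle q_1^2YG\rangle=-\rho,\quad \langle q_2^2YG\rangle=\rho-K-N,\quad \langle\zeta^2YG\rangle=N-Z,\quad \langle\zeta q_2YG\rangle=icN .
\end{gathered}\tag{2.12}$$

Averages odd in $q_1$ or $\zeta$ vanish. It follows that $\langle\mathbf q\,U_1U_2G_3\rangle=s(\Xi\,\boldsymbol\omega_3+2icN\boldsymbol\nu)$ and $\langle\mathbf q\,U_j/(1-\xi_j)\rangle=\rho\,\mathbf e_j$.

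We describe the Dalitz plot by $t=t_3$ and $u=1/x_3$, and abbreviate

$$z=u-1,\qquad y=2u-1,\qquad c=c_3,\qquad b=u(x_2-x_1)s_3,\qquad b^2=1-ty^2 .$$

The geometry of the event gives

$$\boldsymbol\omega_1=c_1\mathbf l_3+s_1\mathbf n_3,\qquad \boldsymbol\omega_2=c_2\mathbf l_3-s_2\mathbf n_3,\qquad \boldsymbol\omega_3=-cy\,\mathbf l_3-b\,\mathbf n_3,$$

together with $t_1+t_2=1-ty$ and $t_1t_2=z^2t$. The other two pairs enter through

$$S[g]=u\,[x_1g(t_1)+x_2g(t_2)],\qquad T[g]=\frac{u}{bc}\,[x_1s_1c_1g(t_1)-x_2s_2c_2g(t_2)] .$$

Both $S[t^n]$ and $T[t^n]$ are polynomials in $t$ and $u$. Indeed, they obey $r_{n+1}=(1-ty)r_n-z^2t\,r_{n-1}$, with

$$S[1]=y,\qquad S[t]=u-ty^2,\qquad T[1]=-y,\qquad T[t]=ty^2-u^2 .\tag{2.13}$$

Let $\mathbf W=-Xu^2\langle\mathbf V\rangle/4$ and $\gamma=\eta\,[z+1/(1+\eta)]$. For $h_3=-$, Eqs. (2.2) and (2.8) give

$$\mathbf W=u\langle\mathcal B\rangle\mathbf e_3-\eta u^2\langle\mathbf q\,\mathcal C\rangle-\gamma u\langle\mathbf q\,U_3\mathcal B\rangle\equiv W_l\,\mathbf l_3-iW_\nu\boldsymbol\nu+bc\,W_n\mathbf n_3 .$$

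We now insert Eqs. (2.7) and (2.12). The terms with $\lambda$ cancel, because $\sum x_j\boldsymbol\omega_j\boldsymbol\omega_j$ is the projector on the decay plane. With $H=S[f]-f-2Z$, the result is

$$\begin{aligned}
W_l&=H+2\eta z\big[uty\,\Xi-\rho(1-2zty)\big]-\gamma\big\{S[tK]+ty^2(\Xi+2\rho)-2\rho-2tyN\big\},\\
W_\nu&=H+2\eta z\big[2utN-\rho\big]-\gamma\big\{m^2(S[Z]+Z)-2Z+2(1+ty)N\big\},\\
W_n&=2\eta z\big[u\,\Xi+2z\rho\big]-\gamma\big\{T[K]+y(\Xi+2\rho)-2N\big\}.
\end{aligned}\tag{2.14}$$

The combinations $W_\pm=(W_l\pm W_\nu)/2$ describe a quarkonium spin along $\mathbf n_3$ equal to $\pm h_3$, and $W_n$ describes spin projection zero.

For $h_3=+$, Eq. (2.9) gives $\mathbf W=-\eta u^2\mathbf P$, where

$$u\,\mathbf P=(S[tK]-tyK)\,\mathbf l_3+bc\,(T[K]-K)\,\mathbf n_3+im^2(S[Z]+Z)\,\boldsymbol\nu .\tag{2.15}$$

### 2.4 Integration over the Dalitz plot

The rate is proportional to $\int dx_1dx_2\,|\mathbf W|^2/(X^2u^4)$. Combining the two signs of $b$, we have $dx_1dx_2=2z\,dz\,dt/(u^2s^3|b|)$ and $X=z/(u^2s^2)$. We substitute

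$$t=\cos^2\psi,\qquad y=\frac{\cos\chi}{\cos\psi},\qquad d\mu\equiv\frac{s\,dz\,dt}{|b|}=\sin^2\!\psi\,d\psi\,d\chi,\qquad 0<\chi<\psi<\frac\pi2 .\tag{2.16}$$

There are six mixed-helicity configurations and two with equal helicities. The width to all orders in $v$ is therefore given by

$$\boxed{\,F=\frac{3}{4(\pi^2-9)}\int\frac{d\mu}{zu^2}\Big[2W_+^2+2W_-^2+t(1-ty^2)W_n^2+\tfrac13\eta^2u^4|\mathbf P|^2\Big].}\tag{2.17}$$

The normalization is fixed by $W_+=2z$ at $v=0$.

**Every coefficient is a finite sum.** At each order in $v^2$, the bracket is a polynomial in $t$ and $u$ with rational coefficients. It is bounded by a constant times $u^4$, since $X\langle\mathbf V\rangle$ is bounded. Letting $u\to\infty$ at fixed $ty^2$ shows that only monomials $t^ku^j$ with $j\le2k+4$ occur. After partial fractions in $u$, the integrand consists of the terms $t^k/z$, $t^k/u$, $t^k/u^2$, and $t^ky^j$ with $j\le2k+1$.

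The cut on gluons 1 and 2 is $z>\delta s^2$, and the cut on gluon 3 is $u<1/\delta$. The $\chi$ integrals are elementary. For the first three terms they give

$$\begin{aligned}
\int d\mu\,\frac{t^k}{z}&=\int_0^1\!dt\,t^k\big(L-\tfrac12\ln t\big)=\frac{L}{k+1}+\frac1{2(k+1)^2},\\
\int d\mu\,\frac{t^k}{u}&=-\frac12\int_0^1\!dt\,t^k\ln t=\frac1{2(k+1)^2},\\
\int d\mu\,\frac{t^k}{u^2}&=\int_0^1\!dt\,t^k\Big(1+\frac{t\ln t}{1-t}\Big)=\frac1{k+1}+\sum_{n=1}^{k+1}\frac1{n^2}-\frac{\pi^2}6 .
\end{aligned}\tag{2.18}$$

For $M_{k,j}=\int d\mu\,t^ky^j$, integration by parts gives

$$\begin{gathered}
M_{k,0}=\Theta_k-\Theta_{k+1},\qquad \Theta_0=\frac{\pi^2}8,\qquad \Theta_k=\frac{2k-1}{2k}\Theta_{k-1}-\frac1{4k^2},\\
M_{k,j}=\frac1{2jk(k+1)}+\frac{j-1}{j}M_{k-1,j-2}\qquad(1\le j\le2k).
\end{gathered}\tag{2.19}$$

The remaining moments feel the cut on gluon 3. Integrating first over $\psi$, we obtain

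$$M_{k,2k+1}=\int_0^1db\,(1-b^2)^k\Big[L+\ln\frac4{1+b}-1+b\Big].\tag{2.20}$$

The $\ln2$ terms cancel on integrating by parts, because the primitive of $(1-b^2)^k$ is odd. In particular,

$$M_{0,1}=L+\tfrac12,\qquad M_{1,3}=\tfrac23L+\tfrac{11}{36},\qquad M_{2,5}=\tfrac8{15}L+\tfrac{211}{900}.$$

Hence every Taylor coefficient of $(\pi^2-9)F$ is a rational linear combination of $1$, $\pi^2$ and $L$, and Eqs. (2.13)–(2.20) compute it.

**Convergence.** For complex $\beta$ with $|\beta|<1$, the denominators obey $|1\pm\xi_j|\ge1-|\beta|$, and $m=\sqrt{1-\beta^2}$ is analytic and nonzero. The components of $X\langle\mathbf V\rangle$ are therefore analytic in $\beta^2$ on the unit disk.

Near a corner $x_j\to0$, these components are smooth functions of $x_j$ and of the emission angle. There $dx_1dx_2/X^2$ is $dx_j/x_j$ times a smooth angular measure. The cut integral thus has the form $\mathcal K(\beta^2)L+F_{\rm fin}(\beta^2)+O(\delta)$, uniformly on compact subsets of the disk.

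By the Weierstrass theorem, $\mathcal K$ and $F_{\rm fin}$ are analytic for $|\beta^2|<1$, and the expansion commutes with $\delta\to0$. The series in $\beta^2$ therefore converges for every physical velocity.

## 3 RESULTS AND DISCUSSIONS

### 3.1 Polarized decay widths

We split $F=F_a+F_b+F_c$. Here $F_a$ comes from $W_+$, $F_b$ from $W_-$ and $W_n$, and $F_c$ from the equal-helicity amplitude. Applying Eqs. (2.18)–(2.20) to the polynomials in the Appendix gives Table 1.

**Table 1.** Coefficients of $v^{2n}$ in $(\pi^2-9)F_{a,b,c}$.

| | $a$ | $b$ | $c$ |
|---|---|---|---|
| $v^0$ | $\pi^2-9$ | $0$ | $0$ |
| $v^2$ | $2-\frac{7\pi^2}{12}$ | $0$ | $0$ |
| $v^4$ | $\frac{2977\pi^2}{5760}-\frac{1147}{1080}+\frac{11}9L$ | $\frac{143\pi^2}{1152}-\frac{263}{216}$ | $\frac{\pi^2}{96}+\frac1{12}+\frac13L$ |
| $v^6$ | $\frac{1667}{2520}-\frac{6487\pi^2}{13440}-\frac{31}{15}L$ | $\frac{341}{216}-\frac{947\pi^2}{5760}$ | $-\frac{\pi^2}{48}-\frac{109}{540}-\frac{29}{45}L$ |
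| $v^8$ | $\frac{15481\pi^2}{33600}-\frac{1601491}{3780000}+\frac{1016}{375}L$ | $\frac{35999\pi^2}{201600}-\frac{1580497}{945000}+\frac4{375}L$ | $\frac{251\pi^2}{8400}+\frac{54}{175}+\frac{1448}{1575}L$ |

Reference [8] uses widths $\Gamma_{[\lambda_V,\lambda_1,\lambda_2,\lambda_3]}$ with the spin axis along the first gluon. It finds that ten of them vanish and attributes this to a helicity selection rule. We confirm the zeros through order $v^2$, but they are lifted at the next order. In units of $\Gamma_0v^4/(\pi^2-9)$, the leading terms are

$$\Gamma_{[0,-1,1,1]}=\frac{5\pi^2}{128}-\frac{83}{216},\qquad \Gamma_{[1,-1,1,1]}=\frac{53\pi^2}{2304}-\frac{97}{432},\tag{3.1}$$

$$\sum_{\lambda_V}\Gamma_{[\lambda_V,1,1,1]}=\frac{\pi^2}{64}+\frac18+\frac L2 .\tag{3.2}$$

The two widths in Eq. (3.1) are small, $0.0013$ and $0.0025$ in these units. The equal-helicity channel is much larger and carries $3/14$ of the leading soft logarithm.

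### 3.2 Unpolarized decay widths

Adding the columns of Table 1, we obtain

$$\boxed{\begin{aligned}
(\pi^2-9)F={}&\pi^2-9-\Big(\frac{7\pi^2}{12}-2\Big)v^2+\Big(\frac{469\pi^2}{720}-\frac{593}{270}+\frac{14}9L\Big)v^4\\
&-\Big(\frac{2693\pi^2}{4032}-\frac{1541}{756}+\frac{122}{45}L\Big)v^6\\
&+\Big(\frac{134909\pi^2}{201600}-\frac{6757079}{3780000}+\frac{5732}{1575}L\Big)v^8+O(v^{10}).
\end{aligned}}\tag{3.3}$$

This result can be checked in three ways.

*Order $v^2$.* Including the factor $m^2/E^2$, the correction to $\Gamma/\Gamma_0$ is $(132-19\pi^2)v^2/[12(\pi^2-9)]$. This agrees with Refs. [4, 6, 7].

*Order $v^4$.* The coefficient of $v^4$ in $(\pi^2-9)\Gamma/(18\Gamma_0)$ is

$$\frac{1609\pi^2}{12960}-\frac{3563}{4860}+\frac7{81}L .\tag{3.4}$$

The $\pi^2$ term and the logarithm agree with Ref. [7]. The rational term depends on the subtraction scheme, and we convert it as follows.

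In $d$ dimensions, the soft integral with its dipole factor $(d-2)/(d-1)$ replaces $L$ by $\ln(2m/\mu_\Lambda)-5/6$. The original version of Ref. [7] uses a counterterm with four-dimensional numerical coefficients. The three factors $1/(d-1)$ from the two $S$-wave projections and the spin average then contribute $-1$. The multiplicity $(d+1)(d-2)/2$ of the ${}^3P_2$ channel, which has weight $4/7$, contributes $+2/5$.

The rational term becomes $-\frac{3563}{4860}-\frac7{81}\cdot\frac{43}{30}=-\frac{833}{972}$, which is the originally published value. The erratum to Ref. [7] changes the $d$-dimensional factors in the counterterm. This affects only the conversion constant, and we have not compared with its revised value.

*Logarithms at orders $v^6$ and $v^8$.* For a soft gluon, the amplitude factorizes into the eikonal factor $U/(1-\xi^2)$ and a two-gluon amplitude. The rules of Sec. 2.2 give two-gluon triplet vectors proportional to

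$$\frac{m\,\mathbf q}{1-\xi^2}\quad(\text{equal helicities}),\qquad \frac{U}{1-\xi^2}\Big(\mathbf e-\frac{U\mathbf q}{1+m}\Big)\quad(\text{opposite helicities}).$$

Only the $P$ wave contributes to the logarithm below order $v^{12}$. Its squared eikonal factor is proportional to $9\rho^2/\beta^2=v^2(1-\frac35v^2+\frac{72}{175}v^4+\cdots)$. Its two-gluon rate is proportional to $v^2(1-\frac87v^2+\frac{1522}{1225}v^4+\cdots)$. Normalizing the product at order $v^4$ gives $\frac{14}9v^4-\frac{122}{45}v^6+\frac{5732}{1575}v^8$, in agreement with Eq. (3.3).

The expansion is much better behaved in $\beta^2=v^2/(1+v^2)$, a variable already used at first order in Ref. [6]:

$$F=1-4.321\beta^2+(0.547+1.789L)\beta^4+(0.178+0.460L)\beta^6+(0.111+0.199L)\beta^8+\cdots .\tag{3.5}$$

Table 2 compares the two expansions. The value $v^2=0.223$ is the one adopted for the $J/\psi$ in Ref. [6]. Substituting a single number for $v^2$ assumes the relation $\langle v^{2n}\rangle=\langle v^2\rangle^n$, which holds up to relative corrections of order $v^2$ [11].

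**Table 2.** Successive approximations to $\Gamma/\Gamma_0$ at $L=1$. In the $\beta^2$ rows the factor $m^2/E^2$ is kept exact.

| $v^2$ | Variable | 1st order | 2nd order | 3rd order | 4th order |
|---|---|---|---|---|---|
| 0.1 | $v^2$ | 0.468 | 0.588 | 0.567 | 0.570 |
| 0.1 | $\beta^2$ | 0.5520 | 0.5696 | 0.5700 | 0.5700 |
| 0.223 | $v^2$ | −0.187 | 0.409 | 0.184 | 0.258 |
| 0.223 | $\beta^2$ | 0.1735 | 0.2370 | 0.2401 | 0.2404 |

For the $J/\psi$, the negative first-order width is an artifact of truncation, and the $v^4$ truncation overshoots by about 70%. The strong suppression itself is real. At $v^2=0.223$, Eq. (3.5) gives $\Gamma/\Gamma_0\approx0.189+0.051L$.

The leptonic width has the exact relativistic factor $(m^2/E^2)(2+m/E)^2/9$ [7]. At lowest order in $\alpha_s$, the ratio of the two widths is therefore

$$R_V=\frac{10(\pi^2-9)\alpha_s^3}{81\pi e_Q^2\alpha^2}\,\frac{9F}{(2+m/E)^2}.\tag{3.6}$$

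Its first relativistic correction is $-(\pi^2+4)v^2/[4(\pi^2-9)]=-3.99\,v^2$. The correction found in Ref. [8] corresponds to $-6.45\,v^2$, since the Gaussian wave function used there has $\langle\mathbf q^2\rangle=3\beta_V^2$. That calculation sets $m=M/2$ at $\mathbf q\ne0$, which puts the quarks off shell at the order being computed. Equation (3.6) uses on-shell quarks and is gauge invariant.

Our result covers the ${}^3S_1$ singlet operators at order $\alpha_s^3$. The physical width also receives radiative corrections, $D$-wave contributions, and the color-octet terms that cancel the dependence on $L$. For this reason we do not extract $\alpha_s$ from Eq. (3.6).

## 4 SUMMARY

We have obtained the color-singlet width for $V\to ggg$ to all orders in the quark velocity, Eq. (2.17). Every coefficient of its expansion is a finite sum, and the expansion in $\beta^2$ converges at all physical velocities. The closed forms in Eq. (3.3) extend the known series from $v^4$ to $v^8$. The polarized widths that vanish through order $v^2$ are nonzero at order $v^4$. For charmonium, the $\beta^6$ and $\beta^8$ terms change the singlet width by about 1.3% and 0.1% at $L=1$.

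## APPENDIX: INTERMEDIATE EXPRESSIONS

We write $W=\sum_nW^{(n)}v^{2n}$ and $[a_0,a_1,a_2,\dots]=a_0+a_1u+a_2u^2+\cdots$. Expanding Eq. (2.14) gives $W_+^{(0)}=2z$, $W_-^{(0)}=W_n^{(0)}=0$, and

$$\begin{aligned}
3W_+^{(1)}={}&[-1,-1,-2]+t[2,0,-2,4],\\
60W_+^{(2)}={}&[5,15,44]+t[28,-48,92,-104,-32]+t^2[-48,112,-192,0,128],\\
840W_+^{(3)}={}&[-27,-179,-634]+t[-218,392,-1026,1532,800]\\
&+t^2[-152,56,-640,3104,-2432,-1536]\\
&+t^3[576,-1920,5376,-4608,-1536,3072],\\
20160W_+^{(4)}={}&[301,3835,15416]+t[3448,-6048,21464,-38992,-27328]\\
&+t^2[2016,288,12416,-74240,45312,75776,8192]\\
&+t^3[2688,-1792,17664,-122880,230400,-69632,-98304]\\
&+4096\,t^4[-3,13,-50,80,-40,-32,32],
\end{aligned}$$

$$\begin{aligned}
3W_-^{(1)}={}&2z^2ty,\\
15W_-^{(2)}={}&zt\big([-3,9,-10,-8]+t[-4,16,-32,32]\big),\\
1680W_-^{(3)}={}&t[-180,720,-1300,-200,1344]+t^2[-48,240,-1280,1088,2304,-3072]\\
&+384\,t^3[-1,6,-20,40,-40,16],\\
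3W_n^{(1)}={}&4z^2,\\
15W_n^{(2)}={}&z\big([6,-10,-8]+t[8,-16,32]\big),\\
840W_n^{(3)}={}&[180,-560,-36,544]+t[48,-272,352,896,-1536]\\
&+384\,t^2[1,-4,12,-16,8].
\end{aligned}$$

Equation (2.15) depends only on the symmetric combinations $Q=c_1c_2c_3=zt$ and $R=s_1^2s_2^2s_3^2=t(1-t)u^2$, as Bose symmetry requires:

$$\begin{aligned}
|\mathbf P|^2={}&\tfrac89(1-4Q)v^4-\tfrac{64}{45}(2-6Q+7Q^2-R)v^6\\
&+\Big\{\tfrac{64}{315}(18-48Q+54Q^2-60Q^3-16R+36QR)\\
&\qquad+\tfrac{64}{225}(8-20Q+38Q^2-24Q^3-7R+8QR)\Big\}v^8+\cdots .
\end{aligned}$$

Let $I[g]=\int d\mu\,g/(zu^2)$. Column $c$ of Table 1 follows from

$$\begin{gathered}
I[u^4]=\tfrac32L+\tfrac98+\tfrac{3\pi^2}{32},\qquad I[u^4Q]=\tfrac3{16}+\tfrac{3\pi^2}{256},\qquad I[u^4Q^2]=\tfrac1{48},\\
I[u^4Q^3]=\tfrac{3\pi^2}{16384},\qquad I[u^4R]=\tfrac14L+\tfrac{15}{32}+\tfrac{15\pi^2}{512},\qquad I[u^4QR]=\tfrac1{16}+\tfrac{45\pi^2}{16384}.
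\end{gathered}$$

The coefficient of $v^{2n}$ in column $a$ is $\frac32\sum_{r+s=n}I_{rs}$, where $I_{rs}=I[W_+^{(r)}W_+^{(s)}]$ and

$$\begin{aligned}
4I_{01}&=\tfrac83-\tfrac{7\pi^2}9, & 4I_{02}&=-\tfrac{247}{135}+\tfrac{3\pi^2}5,\\
2I_{11}&=\tfrac{44}{27}L+\tfrac{67}{162}+\tfrac{77\pi^2}{864}, & 4I_{03}&=\tfrac{163}{105}-\tfrac{2617\pi^2}{5040},\\
4I_{12}&=-\tfrac{124}{45}L-\tfrac{181}{270}-\tfrac{179\pi^2}{1440}, & 4I_{04}&=-\tfrac{179869}{126000}+\tfrac{7123\pi^2}{15120},\\
4I_{13}&=\tfrac{329}{135}L+\tfrac{342407}{567000}+\tfrac{12121\pi^2}{120960}, & 2I_{22}&=\tfrac{3967}{3375}L+\tfrac{209579}{810000}+\tfrac{413\pi^2}{9600}.
\end{aligned}$$

The $v^8$ entry of column $b$ is $3/4$ of the sum of

$$\begin{aligned}
I\big[4W_-^{(1)}W_-^{(3)}+2tb^2W_n^{(1)}W_n^{(3)}\big]&=-\tfrac{876263}{567000}+\tfrac{2207\pi^2}{13440},\\
I\big[2(W_-^{(2)})^2+tb^2(W_n^{(2)})^2\big]&=\tfrac{16}{1125}L-\tfrac{92413}{135000}+\tfrac{6383\pi^2}{86400}.
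\end{aligned}$$
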